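\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, xcolor, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\wo}{w_\circ}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eqdef}{:=}
\renewcommand{\b}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Hom}{Hom}
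\DeclareMathOperator{\Ext}{Ext}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\newcommand{\para}[1]{\smallskip\noindent\underline{#1.}}

\title[Pseudotriangulation spheres]{Pseudotriangulation spheres and spherical objects\\ in finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate a simplicial complex to each reduced word for the longest element of a finite irreducible Coxeter group~$W$. In type~$A$, it recovers the pointed non-crossing graphs on a planar point set which miss a hull edge. We prove that it is a sphere of dimension~$d(W)-1$, where~$d(W)$ is the least maximal length of a nontrivial conjugacy class. In types~$ADE$, the Artin group acts piecewise linearly on the cone over this sphere, and Harder--Narasimhan multiplicities embed the spherical objects of the $2$-Calabi--Yau category equivariantly in this cone. We use this to disprove the conjecture of Bapat, Deopurkar and Licata that the complex of spherical objects in rank~$r$ is a $(2r-3)$-sphere: it fails for every generic stability condition in types~$D_r$ ($r \ge 5$), $E_6$, $E_7$ and~$E_8$. Finally, we prove that the categorical entropy of every element of an Artin group of type~$ADE$ is the logarithm of an algebraic unit.
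\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper carries pseudotriangulations, and their connection to spherical objects, beyond type~$A$. We construct a sphere for every finite Coxeter group, and show that in simply-laced types it controls both the filtrations of spherical objects and the dynamics of the Artin group.

A.~Bapat and V.~Pilaud~\cite{BP} proved that the cohomology of a spherical object of type~$A$ is described by a face of their wiggly complex. They also defined this complex for any planar point set, recovering pointed pseudotriangulations in general position, and asked for an extension to finite Coxeter groups~\cite[Sect.~4.2]{BP}. A.~Bapat, A.~Deopurkar and A.~Licata~\cite{BDL25} then introduced the \defn{complex of spherical objects}~$\Sigma_\tau$ of a generic stability condition~$\tau$. Its faces are the sets of stable objects, up to shift, which occur together in the Harder--Narasimhan filtration of a spherical object. In type~$A_r$, they identified~$\Sigma_\tau$ with a $(2r-3)$-sphere of pseudotriangulations, on which the braid group acts piecewise linearly as on Thurston's sphere of measured foliations. They also treated rank two, and conjectured that~$\Sigma_\tau$ is a $(2r-3)$-sphere in every finite type of rank~$r$~\cite[Sect.~1.4]{BDL25}. In type~$A$, both papers argue with curves in a punctured disk. We replace curves by weighted reduced words.

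\bigskip
\para{Combinatorics}
Let~$(W,S)$ be a finite irreducible Coxeter system of rank~$r \ge 2$, and~$\wo$ its longest element. We single out a set of \defn{pointed elements} of~$W$, and use it to define a simplicial complex~$\PS(Q)$ on the positions of any reduced word~$Q$ for~$\wo$. Set
\[
d(W) \eqdef \min_{\mathcal{O}} \, \max_{x \in \mathcal{O}} \ell(x),
\]
where~$\mathcal{O}$ ranges over the nontrivial conjugacy classes of~$W$. Its values are
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccc}
W & A_r,\ B_r,\ I_2(m) & D_r & E_6 & E_7 & E_8 & F_4 & H_3 & H_4 \\
\hline
d(W) & 2r-2 & 4r-10 & 18 & 30 & 40 & 8 & 6 & 12
\end{array}
\end{equation}

\begin{theorem*}
The complex~$\PS(Q)$ is a piecewise linear sphere of dimension~$d(W)-1$.
\end{theorem*}

We call it the \defn{pseudotriangulation sphere}. When~$Q$ encodes a planar point set in general position, its facets are the pointed pseudotriangulations with one hull edge removed. This answers the question of~\cite{BP} in the case of general position.

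\para{Categorical interpretation}
Assume now that~$W$ has type~$ADE$. Let~$\Br$ be its Artin group and~$\cC$ its $2$-Calabi--Yau category. Lusztig's transition maps identify the cones over all the spheres~$\PS(Q)$ with a single cone~$\cM$, on which~$\Br$ acts by rotating words. A generic stability condition~$\tau$ on~$\cC$ gives a word~$Q$ whose positions are the stable objects.

\begin{theorem*}
Harder--Narasimhan multiplicities define a $\Br$-equivariant injection from the spherical objects of~$\cC$, up to shift, to the rays of~$\cM$. In particular,
\begin{itemize}
\item $\Sigma_\tau$ is a subcomplex of the sphere~$\PS(Q)$,
\item a spherical object is determined up to shift by the multiplicities of its stable factors, and these vary piecewise linearly under wall-crossing,
\item $\Br$ modulo its center acts faithfully on the sphere of rays of~$\cM$.
\end{itemize}
\end{theorem*}

For instance, at most~$40$ of the~$120$ stable objects of type~$E_8$ can occur in one spherical object. In types~$D$ and~$E$, it was only known that the \emph{ordered list} of factors determines the object, and the question for multiplicities was raised in~\cite{BDL25}.

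The table~\eqref{eq:table} suggests that~$2r-3$ is not the right dimension in general. Computing in~$\cM$, we disprove the conjecture.

\begin{theorem*}
In types~$D_r$ with~$r \ge 5$, $E_6$, $E_7$ and~$E_8$, we have~$\dim \Sigma_\tau > 2r-3$ for every generic~$\tau$. In type~$D_r$, the maximum of~$\dim \Sigma_\tau$ is exactly~$d(W)-1 = 4r-11$.
\end{theorem*}

\para{Further topics}
The stretch factor of a mapping class is an algebraic unit~\cite{Thu}. The algebraicity of categorical entropy was asked about in~\cite{DHKK}, and the dynamics of Artin groups of rank two was worked out by E.~Heng~\cite{Heng}. The cone~$\cM$ gives the following general statement.

\begin{theorem*}
The categorical entropy of any~$g \in \Br$ is~$\log \lambda$ for an algebraic unit~$\lambda$ of degree at most~$\ell(\wo)$. Moreover, some power~$g^p$ dilates a ray of~$\cM$ by~$\lambda^p$.
\end{theorem*}

We do not determine~$\Sigma_\tau$ itself. In particular, the conjecture remains open in type~$D_4$, where we show that its dimension is the predicted one, and we only bound~$\dim \Sigma_\tau$ in type~$E$.

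\section{Pointed elements and pseudotriangulation spheres}
\label{sec:combinatorics}

Here~$(W,S)$ is any finite irreducible Coxeter system of rank~$r \ge 2$. After some reminders (Section~\ref{subsec:Coxeter}), we define pointed elements (Section~\ref{subsec:pointed}) and prove that they index the cells of a sphere (Section~\ref{subsec:sphere}).

\subsection{Bruhat order and subword complexes}
\label{subsec:Coxeter}

Let~$N \eqdef \ell(\wo)$, and~$s^* \eqdef \wo s \wo$ for~$s \in S$. We write~$\le$ for the Bruhat order, ${\downarrow}A$ for the lower ideal generated by~$A \subseteq W$, and~$|A|$ for the order complex of~$A$. We abbreviate piecewise linear to PL. The following facts are standard~\cite[Ch.~2]{BB}.
\begin{itemize}
\item The maps sending~$x$ to~$\min(x,sx)$, $\max(x,sx)$, $\min(x,xs)$ and~$\max(x,xs)$ preserve the order.
\item If~$m$ is the minimum of~$\{x, sx, xs, sxs\}$, then either~$sm = ms$ or~$m < sm, ms < sms$.
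\item For~$v \ne e$, the order complex of the open interval~${]e,v[}$ is a PL sphere of dimension~$\ell(v)-2$.
\end{itemize}

The \defn{Demazure product}~$\delta(Q)$ of a word~$Q$ on~$S$ is the largest product of a subword of~$Q$. The \defn{subword complex} of~$Q$ and~$w$ consists of the sets~$I$ of positions with~$\delta(Q \ssm I) \ge w$. If~$w < \delta(Q)$, it is a shellable (hence PL) ball, whose boundary consists of the sets~$I$ with~$\delta(Q \ssm I) > w$~\cite{KM}.

Finally, any~$x \in W$ can be sent to a longest element of its conjugacy class by a sequence of conjugations by simple reflections, none of which decreases the length. This is the theorem of~\cite{GKP}, \cite[Thm.~3.1]{HN} on minimal length elements, applied to the $*$-twisted class of~$x\wo$.

\subsection{Pointed elements}
\label{subsec:pointed}

\begin{definition}
A \defn{fork} is a pair~$(v,s) \in W \times S$ with~$v < sv$, $v < vs$ and~$sv \ne vs$. Let~$\sim$ be the equivalence relation on~$W$ generated by~$sv \sim v \sim vs$ for all forks~$(v,s)$. The identity is alone in its class. All simple reflections are equivalent, as~$s \sim st \sim t$ when~$s, t \in S$ do not commute. We denote their class by~$\cP$ and call its elements \defn{pointed}.
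\end{definition}

Up to multiplication by~$\wo$, this is the relation underlying X.~He's description of the twisted cocenter of the $0$-Hecke algebra~\cite{He}. The next lemma is in the spirit of that work.

\begin{lemma}\label{lem:ideal}
Let~$A \subseteq W$. Assume that~$A$ contains~$sm$ and~$ms$ whenever it meets~$\{m, sm, ms\}$ for a fork~$(m,s)$. Then~${\downarrow}A$ is a union of $\sim$-classes.
\end{lemma}

\begin{proof}
Let~$(v,s)$ be a fork with~$v \le a \in A$. It suffices to show that~$sv, vs \in {\downarrow}A$. Let~$m$ be the minimum of~$\{a, sa, as, sas\}$. The order preserving maps above give~$v \le m$, then~$sv \le sm$ and~$vs \le ms$. If~$sm \ne ms$, then either~$a = sms$ or the assumption applies, so that~$sm, ms \in {\downarrow}A$. If~$sm = ms$, applying~$x \mapsto \min(x,xs)$ to~$sv \le ms$ gives~$sv \le m \le a$, and symmetrically~$vs \le a$.
\end{proof}

\begin{proposition}\label{prop:pointed}
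The set~$\cP \cup \{e\}$ is a lower ideal of~$W$, and the maximal length in~$\cP$ is~$d(W)$.
\end{proposition}

\begin{proof}
Let~$m$ be a longest element of~$\cP$. Let~$C$ be the $\sim$-class of an element~$v \ne e$ of~${\downarrow}\cP$. Lemma~\ref{lem:ideal} gives~$C \subseteq {\downarrow}\cP$. It also gives~$\cP \subseteq {\downarrow}C$, since~${\downarrow}C$ meets~$S$. Hence~$m \le m' \le m''$ for some~$m' \in C$ and~$m'' \in \cP$. Thus~$m = m'$ and~$C = \cP$, which proves the first claim.

The set~$A$ of longest elements of a nontrivial conjugacy class satisfies the assumption of Lemma~\ref{lem:ideal}: for a fork~$(v,s)$, the elements~$sv$ and~$vs$ are conjugate and of equal length, while~$v$ is shorter than~$svs$. Hence~$\cP \subseteq {\downarrow}A$, and~$\ell(m) \le d(W)$.

Conversely, assume that~$sms \ne m$ and~$\ell(sms) \ge \ell(m)$. As~$(m,s)$ cannot be a fork, we have~$\{m, sms\} = \{sv, vs\}$ for a fork~$(v,s)$, so that~$sms$ is again a longest element of~$\cP$. By the theorem recalled in Section~\ref{subsec:Coxeter}, $m$ is a longest element of its conjugacy class. Hence~$\ell(m) \ge d(W)$.
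\end{proof}

\begin{remark}
The number~$N - d(W)$ is the largest minimal length of a $*$-twisted class other than~$\{\wo\}$. These minimal lengths are known~\cite[Sect.~3.4 and App.~B]{GP}, \cite{GKP}, and give~\eqref{eq:table}. The upper bounds are also easy to see directly. If~$x$ rotates the orthogonal complement of its fixed space by the angle~$2\pi/o$, then each nontrivial $x$-orbit of roots is a regular $o$-gon, and so contains at most one inversion of~$x$. In types~$D_r$, $E_6$ and~$E_7$, take an element of the parabolic subgroup of type~$D_4$ whose square is the longest element of this subgroup. This gives the bounds~$(16r-40)/4$, $72/4$ and~$120/4$. In type~$E_8$, an element with~$x^2-x+1 = 0$ gives~$240/6$.
\end{remark}

\begin{lemma}\label{lem:cone}
If~$v \in \cP$ and~$s \in S$ satisfy~$s \not\le v$, then~$sv \in \cP$.
\end{lemma}

\begin{proof}
If~$t \in S$ is outside the support of~$u \in W$ but adjacent to a letter~$t'$ of this support, then~$(u,t)$ is a fork, because~$tt' \le tu$ while~$tt' \not\le ut$. Take a shortest path~$t_0, t_1, \dots, t_k = s$ from the support of~$v$ to~$s$ in the Coxeter graph. Then~$v \sim t_1v \sim \dots \sim t_k \cdots t_1v \ge sv$, and we conclude by Proposition~\ref{prop:pointed}.
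\end{proof}

\subsection{Pseudotriangulation sphere}
\label{subsec:sphere}

\begin{definition}
A word~$Q$ is \defn{admissible} if~$\delta(Q)\wo \in \cP \cup \{e\}$. In this case, $\PS(Q)$ is the collection of sets~$I$ of positions of~$Q$ such that~$Q \ssm I$ is admissible. It is a simplicial complex by Proposition~\ref{prop:pointed}. When~$Q$ is a reduced word for~$\wo$, we call it the \defn{pseudotriangulation sphere}.
\end{definition}

\begin{theorem}\label{thm:sphere}
For any reduced word~$Q$ for~$\wo$, the complex~$\PS(Q)$ is a PL sphere of dimension~$d(W)-1$.
\end{theorem}

We need three lemmas. The first one parallels the rotation of subword complexes~\cite{CLS}.

\begin{lemma}\label{lem:rotation}
A word~$sQ$ is admissible if and only if~$Qs^*$ is. In this case, $\PS(sQ) \cong \PS(Qs^*)$.
\end{lemma}

\begin{proof}
Let~$x \eqdef \delta(Q)\wo$. Then~$\delta(sQ)\wo = \min(x,sx)$ and~$\delta(Qs^*)\wo = \min(x,xs)$. These elements are equal, or both lie in~$\{m, sm, ms\}$ for a fork~$(m,s)$. Hence they are equivalent. The second claim follows by applying the first one to all subwords of~$Q$.
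\end{proof}

\begin{lemma}\label{lem:cells}
If~$v \in \cP \cup \{e\}$ and~$Q$ is a reduced word for~$v\wo$, then~$\PS(Q)$ is PL homeomorphic to~$|\cP_{>v}|$.
\end{lemma}

\begin{proof}
The complex~$\PS(Q)$ is the union of the subword complexes of~$Q$ and~$u\wo$ for~$u \in \cP_{>v}$. These are PL balls with disjoint interiors, and the boundary of the ball of~$u$ is the union of the balls of the elements of~${]v,u[}$. They thus form a regular PL cell complex with face poset~$\cP_{>v}$.
\end{proof}

\begin{lemma}\label{lem:suspension}
If~$(v,s)$ is a fork with~$v \in \cP$, then~$|\cP_{>v}|$ is PL homeomorphic to the suspension of~$|\cP_{>sv}|$, and to the suspension of~$|\cP_{>vs}|$.
\end{lemma}

\begin{proof}
Let~$R$ be a reduced word for~$svs\wo$. Then~$sRs^*$, $Rs^*$ and~$sR$ are reduced words for~$v\wo$, $sv\wo$ and~$vs\wo$. By Lemma~\ref{lem:rotation}, we have~$\PS(ssR) \cong \PS(sRs^*) \cong \PS(Rs^*s^*)$.

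Let~$p, p'$ be the last two positions of~$Rs^*s^*$, and~$I$ a set of positions of~$R$. Doubling a letter does not change the Demazure product. Hence each of~$I$, $I \cup \{p\}$ and~$I \cup \{p'\}$ is a face of~$\PS(Rs^*s^*)$ if and only if~$I \in \PS(Rs^*)$, while~$I \cup \{p,p'\}$ is a face if and only if~$I \cup \{p\} \in \PS(Rs^*)$. After subdividing the edge~$\{p,p'\}$ if it is present, $\PS(Rs^*s^*)$ is therefore the suspension of~$\PS(Rs^*)$. The same holds for~$\PS(ssR)$ and~$\PS(sR)$. We conclude by Lemma~\ref{lem:cells}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Lemma~\ref{lem:cells}, we may work with~$|\cP|$. Write~$d \eqdef d(W)$. The link of a vertex~$v$ is the join of~$|{]e,v[}|$ and~$|\cP_{>v}|$, that is, the $(\ell(v)-1)$-fold suspension of~$|\cP_{>v}|$. By Lemma~\ref{lem:suspension}, its PL type is constant on the $\sim$-class~$\cP$. For a longest~$v \in \cP$, it is a $(d-2)$-sphere. Hence~$|\cP|$ is a closed PL manifold of dimension~$d-1$.

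Fix~$s \in S$ and let~$K \eqdef \cP \ssm \cP_{\ge s}$. The closed star~$|\cP_{\ge s}|$ of~$s$ is a PL ball, and its complement deformation retracts onto~$|K|$. By general position, any map~$S^k \to |\cP|$ with~$k < d-1$ is homotopic to a map avoiding this ball, hence to a map into~$|K|$. By Lemma~\ref{lem:cone}, $v \mapsto sv$ is an order preserving map~$K \to \cP$. As~$v \le sv \ge s$, the inclusion of~$|K|$ in~$|\cP|$ is homotopic to a constant. Thus~$|\cP|$ is $(d-2)$-connected, and is a homotopy sphere. Its dimension is odd by~\eqref{eq:table}, so the PL Poincar\'e theorem, valid in all dimensions other than~$4$, concludes the proof.
\end{proof}

\begin{example}\label{exm:typeA}
In type~$A_r$, the transposition~$t \eqdef (1 \;\, r{+}1)$ is the only longest element of its class, and has length~$2r-1$. The proof of Proposition~\ref{prop:pointed} shows that~$\cP \subseteq {]e,t[}$. As both order complexes are $(2r-3)$-spheres, we have~$\cP = {]e,t[}$. Now~$t\wo$ is the longest element of~$\langle s_2, \dots, s_{r-1} \rangle$. Hence~$I \in \PS(Q)$ if and only if~$Q \ssm I$ contains a reduced word for this element, and a letter~$s_1$ or~$s_r$.

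Given~$r+1$ points in general position in the plane, sorting their segments by slope gives a reduced word~$Q$ for~$\wo$, in which the letters~$s_1$ and~$s_r$ are the hull edges. By~\cite{PP}, the pointed pseudotriangulations are the complements of the reduced words for~$t\wo$ in~$Q$. Thus~$\PS(Q)$ consists of the pointed non-crossing sets of segments which miss a hull edge. This is the sphere of~\cite{BDL25}.
\end{example}

\section{Weighted words and the Artin group action}
\label{sec:action}

From now on, $W$ has type~$A_r$, $D_r$ or~$E_r$, and~$\Br$ is its Artin group, with generators~$\sigma_s$ for~$s \in S$. We glue the cones over all pseudotriangulation spheres and let~$\Br$ act on the result.

A \defn{weighted word} is a reduced word for~$\wo$ with a weight in~$\R_{\ge 0}$ on each letter. A \defn{commutation move} exchanges two consecutive commuting letters together with their weights. A \defn{braid move} replaces a factor~$sts$ with weights~$(a,b,c)$ by the factor~$tst$ with weights
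\begin{equation}\label{eq:Lusztig}
(a',b',c') \eqdef \big( b+c-\min(a,c), \; \min(a,c), \; a+b-\min(a,c) \big).
\end{equation}
We call~$a-c$ the \defn{imbalance} of the factor. Once its sign is fixed, \eqref{eq:Lusztig} is given by a matrix of~$\mathrm{GL}_3(\Z)$. G.~Lusztig proved that the bijection of~$\R_{\ge 0}^N$ induced by a sequence of moves only depends on the first and last words~\cite[Sect.~2]{Lus} (for integer weights, hence for real weights by homogeneity and continuity). Let~$\cL$ be the set of weighted words modulo moves. Each reduced word~$Q$ for~$\wo$ thus gives a bijection~$\cL \to \R_{\ge 0}^N$, the \defn{$Q$-coordinates}.

\begin{definition}
Let~$\cM \subseteq \cL$ consist of the weighted words whose letters of weight zero form an admissible word. For~$x \in \cL$, represent~$x$ on a word~$sR$, with weights~$(a, \b{y})$, and define~$\sigma_s^{-1}x$ as the word~$Rs^*$ with weights~$(\b{y}, a)$.
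\end{definition}

This rotation is an ungraded version of E.~Park's action on extended crystals~\cite{Park}.

\begin{proposition}\label{prop:action}
These rotations define a PL action of~$\Br$ on~$\cL$, trivial on the center of~$\Br$. The subset~$\cM$ is well defined and $\Br$-invariant. In $Q$-coordinates, it is the cone over~$\PS(Q)$.
\end{proposition}

\begin{proof}
Two reduced words for~$\wo$ starting with~$s$ are connected by moves which avoid the first letter, and similarly for words ending with~$s^*$. Hence~$\sigma_s^{-1}$ is a well defined bijection. On a word starting with~$s_1 \cdots s_k$, the map~$(\sigma_{s_1} \cdots \sigma_{s_k})^{-1}$ moves these~$k$ letters to the end and applies~$*$ to them. A move within these letters can be performed before or after, which proves the braid relations. Taking~$k = N$, the lift~$\Delta$ of~$\wo$ acts by applying~$*$ to all letters. The center of~$\Br$ is generated by~$\Delta$ if~$*$ is trivial and by~$\Delta^2$ otherwise, so it acts trivially.

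In~\eqref{eq:Lusztig}, we have~$b' = \min(a,c)$, $b = \min(a',c')$, $a+b = b'+c'$ and~$b+c = a'+b'$. Hence each of~$s$, $t$, $st$ and~$ts$ is a subword of the letters of weight zero of the factor before the move if and only if it is after. These four conditions determine the Demazure product of these letters. So moves preserve the Demazure product of the letters of weight zero, and~$\cM$ is well defined. It is invariant by Lemma~\ref{lem:rotation}. The last claim is the definition of~$\PS(Q)$.
\end{proof}

\section{Categorical interpretation of pseudotriangulation spheres}
\label{sec:category}

We first recall the category and its filtrations (Section~\ref{subsec:category}). We then attach a point of~$\cL$ to each rigid module (Section~\ref{subsec:rigid}) and a point of~$\cM$ to each spherical object (Section~\ref{subsec:spherical}). Finally, we construct spherical objects with many stable factors (Section~\ref{subsec:many}).

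\subsection{The $2$-Calabi--Yau category}
\label{subsec:category}

Let~$\cC$ be the $2$-Calabi--Yau category over~$\mathbb{C}$ of the Dynkin diagram of~$W$~\cite{Bri, BDL23}. We write~$\Ext^p(X,Y) \eqdef \Hom(X,Y[p])$, which is dual to~$\Ext^{2-p}(Y,X)$. An object~$X$ is \defn{spherical} if~$\Ext^*(X,X)$ is the cohomology of the $2$-sphere, and \defn{rigid} if~$\Ext^1(X,X) = 0$.

The standard heart~$\cA$ of~$\cC$ is the category of finite-dimensional modules over the preprojective algebra, and we call its objects \defn{modules}. Its simple objects~$P_s$, for~$s \in S$, are spherical. For~$s \ne t$, the space~$\Ext^*(P_s,P_t)$ is a line in degree~$1$ if~$s$ and~$t$ are adjacent, and vanishes otherwise. The group~$\Br$ acts on~$\cC$ by spherical twists: $\sigma_sX$ is the cone of~$\Ext^*(P_s,X) \otimes P_s \to X$, and~$\sigma_sP_s = P_s[-1]$. We use the following results.
\begin{itemize}
\item The action of~$\Br$ on~$\cC$ is faithful~\cite{BT}.
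\item Every spherical object lies in the $\Br$-orbit of some~$P_s$, and every stability condition lies in the $\Br$-orbit of one with heart~$\cA$~\cite[Thms.~1.1 and~1.2]{BDL23}.
\end{itemize}

Let~$Q = s_1 \cdots s_N$ be a reduced word for~$\wo$, and~$g_k \eqdef \sigma_{s_1} \cdots \sigma_{s_k}$. The \defn{layers} of~$Q$ are the objects~$L_k \eqdef g_{k-1}P_{s_k}$. Their classes are the positive roots. The next statement is well known, see~\cite{BK} and~\cite[Sect.~5]{BKT}. It follows by induction from the fact that~$g_k\cA$ is the tilt of~$g_{k-1}\cA$ at its simple object~$L_k$.

\begin{proposition}\label{prop:layers}
The layers are modules, with~$\Hom(L_j,L_k) = 0$ for~$j < k$. Every module~$M$ has a unique filtration~$0 = M_0 \subseteq \dots \subseteq M_N = M$ with~$M_k/M_{k-1} \cong L_k^{a_k}$ for some~$a_k \ge 0$. Moreover, $M_k$ is the torsion part of~$M$ for a torsion pair which only depends on~$g_k$.
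\end{proposition}

We set~$\mu_Q(M) \eqdef (a_1, \dots, a_N)$. For~$X \in \cC$, let~$H(X) \eqdef \bigoplus_j H^j(X)$ be its \defn{total cohomology} with respect to~$\cA$, and set~$\mu_Q(X) \eqdef \mu_Q(H(X))$. Note that~$L_1 = P_{s_1}$ and~$L_N = P_{s_N^*}$.

We call a stability condition~$\tau$ \defn{generic} if distinct roots have distinct phases, and we may assume that its heart is~$\cA$. Decreasing phase is then a convex order on the positive roots, so it is the order of the layers of a reduced word~$Q_\tau$ for~$\wo$. By Proposition~\ref{prop:layers}, the filtration of a proper submodule of~$L_k$ only involves layers~$L_j$ with~$j > k$. Hence the layers are the stable modules, and \emph{$\mu_{Q_\tau}(X)$ lists the multiplicities of the stable objects, up to shift, in the Harder--Narasimhan filtration of~$X$}. The complex~$\Sigma_\tau$ is generated by the supports of these vectors for spherical~$X$.

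\begin{lemma}\label{lem:twist}
If~$sR$ is a reduced word for~$\wo$ and~$\mu_{sR}(X) = (a, \b{y})$, then~$\mu_{Rs^*}(\sigma_s^{-1}X) = (\b{y}, a)$.
\end{lemma}

\begin{proof}
The object~$X$ is an iterated extension of direct sums of copies of
\[
\dots, L_N[1], L_1, L_2, \dots, L_N, L_1[-1], \dots
\]
in this order. Any such expression refines the cohomology filtration, and so computes~$\mu_{sR}(X)$. The layers of~$Rs^*$ are~$\sigma_s^{-1}L_2, \dots, \sigma_s^{-1}L_N$ and~$P_s = \sigma_s^{-1}L_1[-1]$. Thus~$\sigma_s^{-1}$ sends the sequence displayed for~$sR$ to the one for~$Rs^*$, moved by one step.
\end{proof}

\subsection{Rigid modules and braid moves}
\label{subsec:rigid}

The first part of the next statement is known for generic modules~\cite{BK, BKT}. We give a proof, as it also yields the second part.

\begin{proposition}\label{prop:moves}
Let~$M$ and~$M'$ be rigid modules.
\begin{enumerate}
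\item The vectors~$\mu_Q(M)$ are the $Q$-coordinates of a single point~$\mu(M)$ of~$\cL$.
\item If~$u$ and~$u'$ are the imbalances of~$\mu_Q(M)$ and~$\mu_Q(M')$ at the same factor~$sts$ of~$Q$, then~$uu' \ge -\dim \Ext^1(M,M')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with Mukai's inequality. For a torsion pair in~$\cA$, let~$T, T'$ be the torsion parts of two modules~$M, M'$, and~$F, F'$ the quotients. The map~$\Ext^1(M,T') \to \Ext^1(T,T')$ is onto since~$\Ext^2(F,T')$ is dual to~$\Hom(T',F) = 0$. The map~$\Ext^1(T,T') \to \Ext^1(T,M')$ is injective since~$\Hom(T,F') = 0$. Their composite factors through~$\Ext^1(M,M')$. Hence~$\dim \Ext^1(T,T') \le \dim \Ext^1(M,M')$. Dually, $\dim \Ext^1(F,F') \le \dim \Ext^1(M,M')$.

Consider a factor~$sts$ at positions~$k+1, k+2, k+3$. The braid move changes neither~$g_k$ nor~$g_{k+3}$, so it only affects the filtration of~$M_{k+3}/M_k$. The object~$g_k^{-1}(M_{k+3}/M_k)$ is a module supported on~$\{s,t\}$. There are four indecomposable such modules, so it has the form
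\[
P_s^{x} \oplus P_t^{y} \oplus (\sigma_sP_t)^{z} \oplus (\sigma_tP_s)^{w}.
\]
Here~$\sigma_sP_t$ has socle~$P_t$ and top~$P_s$, and symmetrically for~$\sigma_tP_s$. The weights are thus~$(x+w, z, y+w)$ on~$sts$ and~$(y+z, w, x+z)$ on~$tst$. Using primes for~$M'$ and applying Mukai's inequality twice, we get
\[
xy' + yx' \le \dim \Ext^1(M,M').
\]
This proves~(2), as~$uu' = (x-y)(x'-y')$. For~$M' = M$ it gives~$xy = 0$, and then the two triples are related by~\eqref{eq:Lusztig}. Finally, a commutation move exchanges two layers with no extension between them. This proves~(1).
\end{proof}

\subsection{Spherical objects as points of the sphere}
\label{subsec:spherical}

Braid moves are not linear, so there is a priori no reason for them to commute with summing over cohomological degrees. The following lemma shows that they do for spherical objects. The argument is that of A.~Ishii and H.~Uehara for sheaves~\cite[Sect.~4]{IU}.

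\begin{lemma}\label{lem:rigid}
For~$X, Y \in \cC$, we have~$\dim \Ext^1(H(X),H(Y)) \le \dim \Ext^*(X,Y)$. If~$X$ is spherical, then~$H(X)$ is rigid.
\end{lemma}

\begin{proof}
The cohomology filtrations give a spectral sequence (see~\cite[App.~A]{BDL25})
\[
E_2^{p,q} = \bigoplus_j \Ext^p \big( H^j(X), H^{j+q}(Y) \big) \Longrightarrow \Ext^{p+q}(X,Y).
\]
By duality, it is concentrated in the columns~$p = 0, 1, 2$. Hence~$E_2^{1,q} = E_\infty^{1,q}$, which gives the inequality. If~$Y = X$ is spherical, we get~$E_2^{1,q} = 0$ for~$q \ne \pm 1$. The identity of~$X$ has a nonzero class in~$E_\infty^{0,0}$ and spans~$\Hom(X,X)$, so~$E_2^{1,-1} = 0$. Its dual~$E_2^{1,1}$ vanishes too.
\end{proof}

\begin{remark}
In type~$A$, the summands of~$H(X)$ are the wiggly arcs of~$X$, and the rigidity of~$H(X)$ is their compatibility~\cite[Sects.~5.3 and~5.4]{BP}. Lemma~\ref{lem:rigid} shows that this compatibility of direct summands persists in types~$D$ and~$E$, although the summands need not be spherical.
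\end{remark}

For a spherical object~$X$, we can now define~$\mu(X) \eqdef \mu(H(X)) \in \cL$.

\begin{theorem}\label{thm:embedding}
The map~$\mu$ is $\Br$-equivariant and sends spherical objects to~$\cM$. If~$\mu(X)$ and~$\mu(Y)$ span the same ray, then~$Y$ is a shift of~$X$.
\end{theorem}

\begin{proof}
Equivariance is Lemma~\ref{lem:twist}. On a word~$sR$, the point~$\mu(P_s)$ has weights~$(1, 0, \dots, 0)$, and~$\delta(R)\wo = s$ is pointed. Hence~$\mu(P_s) \in \cM$. As~$\cM$ is invariant and every spherical object is in the orbit of some~$P_s$, the map~$\mu$ takes values in~$\cM$.

Assume that~$\mu(Y) = \kappa \, \mu(X)$. By equivariance, we may take~$X = P_s$. Then~$\kappa$ is an integer and~$H(Y) = P_s^{\kappa}$. Exchanging the roles of~$X$ and~$Y$ shows that~$1/\kappa$ is an integer too. Hence~$H(Y) = P_s$, and~$Y$ is a shift of~$P_s$.
\end{proof}

\begin{corollary}\label{coro:subcomplex}
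Let~$\tau$ and~$\tau'$ be generic stability conditions.
\begin{enumerate}
\item The complex~$\Sigma_\tau$ is a subcomplex of~$\PS(Q_\tau)$. In particular, $\dim \Sigma_\tau \le d(W)-1$.
\item A spherical object is determined up to shift by its multiplicities for~$\tau$.
\item There is a PL bijection of~$\R_{\ge 0}^N$ which sends the multiplicities of each spherical object for~$\tau$ to its multiplicities for~$\tau'$.
\item The kernel of the action of~$\Br$ on the rays of~$\cM$ is the center of~$\Br$.
\end{enumerate}
\end{corollary}

\begin{proof}
If~$\tau$ has heart~$\cA$, the multiplicities of~$X$ for~$g\tau$ are the $Q_\tau$-coordinates of~$g^{-1}\mu(X)$. This gives (1), (2) and~(3). If~$g$ fixes all rays of~$\cM$, then~$gP_s$ is a shift of~$P_s$ for all~$s$. Hence~$g\sigma_sg^{-1}$ and~$\sigma_s$ act on~$\cC$ by the same twist, and~$g$ is central by faithfulness. The converse is in Proposition~\ref{prop:action}.
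\end{proof}

\subsection{Spherical objects with many stable factors}
\label{subsec:many}

\begin{theorem}\label{thm:dimension}
For every generic stability condition~$\tau$, we have
\[
\dim \Sigma_\tau \ge 3r-7 \quad \text{in type } D_r
\qquad\text{and}\qquad
\dim \Sigma_\tau \ge 3r-8 \quad \text{in type } E_r.
\]
Hence~$\Sigma_\tau$ is not a $(2r-3)$-sphere in types~$D_r$ with~$r \ge 5$, $E_6$, $E_7$ and~$E_8$. In type~$D_r$, there is a generic~$\tau$ with~$\dim \Sigma_\tau = 4r-11$.
\end{theorem}

We prove this by computing the multiplicities of an explicit family of objects. Label the Dynkin diagram so that~$1, \dots, r-1$ is a path and~$r$ is attached to~$q$, where~$q = 2$ in type~$D$ and~$q = 3$ in type~$E$. We now index~$s_i$, $\sigma_i$ and~$P_i$ by these labels. For~$j \ge 2$, let~$j^-$ be the only neighbor of~$j$ smaller than~$j$. Fix a reduced word for~$\wo$ of the form
\[
Q \eqdef U_1 U_2 \cdots U_r, \qquad \text{where } U_k \eqdef s_k s_{k-1} \cdots s_1 \text{ for } k < r.
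\]
The prefix~$U_1 \cdots U_k$ is a reduced word for the longest element~$w_k$ of~$\langle s_1, \dots, s_k \rangle$. Let~$N_k$ be its length and~$\Delta_k \in \Br$ the lift of~$w_k$. The layer~$L_{N_k}$ is simple and supported on~$[k]$ but not on~$[k-1]$, so~$L_{N_k} = P_k$. Let~$\b{e}_k \in \R^N$ be the basis vector at position~$N_k$. For~$i \le k < r$, let~$\b{\chi}_{k,i} \in \R^N$ be the characteristic vector of the occurrences of~$s_i$ in~$U_1 \cdots U_k$, and set~$\b{c}_{k,i} \eqdef \b{\chi}_{k,i} + \b{\chi}_{k,k+1-i}$. Finally, fix positive integers~$m_2, \dots, m_r$, and set~$p_1 \eqdef 1$ and~$p_j \eqdef m_j \, p_{j^-}$.

\begin{lemma}\label{lem:reflection}
Let~$M$ be a rigid module with no composition factor~$P_i$, and let~$h$ be its number of composition factors at neighbors of~$i$. There are exact sequences of modules
\[
0 \to M \to \sigma_iM \to P_i^h \to 0
\qquad\text{and}\qquad
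0 \to P_i^h \to \sigma_i^{-1}M \to M \to 0,
\]
and~$\sigma_i^{\pm1}M \oplus P_i^a$ is rigid for all~$a \ge 0$.
\end{lemma}

\begin{proof}
The space~$\Ext^*(P_i,M)$ is concentrated in degree~$1$ and has dimension~$h$, which gives the sequences. Moreover, $\Ext^1(P_i, \sigma_iM) = \Hom(P_i,M) = 0$ and~$\Ext^1(\sigma_i^{-1}M, P_i) = \Hom(M,P_i) = 0$. The extensions in the other direction vanish by duality.
\end{proof}

\begin{lemma}\label{lem:start}
We have~$\mu_Q(\sigma_r^{m_r} \cdots \sigma_2^{m_2} P_1) = \sum_{j \in [r]} p_j \, \b{e}_j$.
\end{lemma}

\begin{proof}
Let~$M \eqdef H(\sigma_{j-1}^{m_{j-1}} \cdots \sigma_2^{m_2} P_1)$, and assume by induction that~$\mu_Q(M) = \sum_{i < j} p_i \, \b{e}_i$. Lemma~\ref{lem:reflection} applies at the vertex~$j$, with~$h = p_{j^-}$. On a word~$Rs_j^*$, whose last layer is~$P_j$, the module~$M$ has weights of the form~$(\b{y}, 0)$, and~$\sigma_jM \oplus P_j^a$ has weights~$(\b{y}, a+h)$ by the first exact sequence. On the word~$s_jR$, the module~$\sigma_jM \oplus P_j^a$ has weights~$(a, \b{y})$ by Lemma~\ref{lem:twist}. Hence
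\[
\sigma_j \, \mu(M) = \mu(\sigma_jM)
\qquad\text{and}\qquad
\sigma_j \, \mu(\sigma_jM \oplus P_j^a) = \mu(\sigma_jM \oplus P_j^{a+h}).
\]
Thus~$\sigma_j^{m_j} \mu(M) = \mu \big( \sigma_jM \oplus P_j^{(m_j-1)h} \big)$. By the first exact sequence again, its $Q$-coordinates are~$\mu_Q(M) + m_jh \, \b{e}_j$.
\end{proof}

\begin{lemma}\label{lem:translation}
Let~$k < r$, and let~$x \in \cL$ have integer $Q$-coordinates which agree with~$\sum_j p_j \, \b{e}_j$ after position~$N_k$. Then, in $Q$-coordinates,
\[
\Delta_k^{-2} x = x + \sum_{j \,:\, j^- \le k < j} p_j \, \b{c}_{k,j^-}.
\]
\end{lemma}

\begin{proof}
Let~$\b{z}$ be the weights of~$x$ on~$U \eqdef U_{k+1} \cdots U_r$. Orient the edges between the vertices~$k+1, \dots, r$ towards their smaller end, and let~$M$ be the representation of this quiver with dimension vector~$(p_j)_{j > k}$ and no self-extension. It is a rigid module: by the Euler form, $\dim \Ext^1(M,M)$ is twice the dimension of the self-extensions over the quiver. Filtering~$M$ by its vertices shows that~$\mu_Q(M) = (\b{0}, \b{z})$. For~$i \le k$, Lemma~\ref{lem:reflection} applies to~$M$, with~$h_i \eqdef \sum_{j > k, \, j^- = i} p_j$.

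Let~$s_iR$ be any reduced word for~$w_k$. Then~$Rs_{k+1-i}$ is another one, whose last layer is~$P_i$. Note that the layers at the positions of~$U$ do not depend on the word chosen for~$w_k$. The rigid module~$\sigma_i^{-1}M \oplus P_i^a$ has weights
\begin{itemize}
\item $(\b{0}, \b{z}, a)$ on the word~$R \, U s_i^*$, by Lemma~\ref{lem:twist},
\item $(\b{0}, a+h_i, \b{z})$ on the word~$R \, s_{k+1-i} \, U$, by the second exact sequence of Lemma~\ref{lem:reflection}.
\end{itemize}
By Proposition~\ref{prop:moves}, these two weighted words are related by moves. The moves can be chosen to avoid the common prefix~$R$, so the weights~$\b{0}$ can be replaced by arbitrary weights~$\b{y}$. We conclude that~$\sigma_i^{-1}$ sends~$(a, \b{y}, \b{z})$ on~$s_iR \, U$ to~$(\b{y}, a+h_i, \b{z})$ on~$R \, s_{k+1-i} \, U$.

Starting from~$Q$, repeating this step~$2N_k$ times applies~$\Delta_k^{-2}$ and returns to the word~$Q$. Each letter~$s_i$ of the prefix has been moved twice, and has gained~$h_i + h_{k+1-i}$.
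\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
For positive integers~$m_j$ and~$n_k$, consider the spherical object
\[
X \eqdef \Delta_{r-1}^{-2n_{r-1}} \cdots \Delta_2^{-2n_2} \, \sigma_r^{m_r} \cdots \sigma_2^{m_2} \, P_1.
\]
Since~$\Delta_k^{-2}$ only changes the first~$N_k$ coordinates in Lemma~\ref{lem:translation}, this lemma applies at every step. Together with Lemma~\ref{lem:start}, it gives
\begin{equation}\label{eq:family}
\mu_Q(X) = \sum_{j=1}^{r} p_j \, \b{e}_j + \sum_{k=2}^{r-2} n_k \, p_{k+1} \, \b{c}_{k,k} + \sum_{k=q}^{r-1} n_k \, p_r \, \b{c}_{k,q}.
\end{equation}
The coefficients are pairwise distinct monomials in the~$m_j$ and~$n_k$. Hence the vectors~$\mu_Q(X)$ span the same space~$V$ as the vectors~$\b{e}_j$, $\b{c}_{k,k}$ and~$\b{c}_{k,q}$ in~\eqref{eq:family}. For~$k < r$, the vectors~$\b{e}_k$, $\b{c}_{k,k}$ and~$\b{c}_{k,q}$ vanish after~$U_k$, and their supports in~$U_k$ are the letters with indices~$\{1\}$, $\{1,k\}$ and~$\{q, k+1-q\}$. The last set is disjoint from~$\{1,k\}$ when~$k > q$. By triangularity,
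\[
\dim V = r + (r-3) + (r-1-q) = 3r-4-q.
\]

Let now~$\tau$ be any generic stability condition, and~$D \eqdef \dim \Sigma_\tau + 1$. Each vector~$\mu_{Q_\tau}(X)$ lies in a coordinate subspace of dimension~$D$. The change from $Q_\tau$-coordinates to $Q$-coordinates has finitely many linear pieces. Hence the vectors~\eqref{eq:family} lie in a finite union of linear subspaces of dimension at most~$D$. They depend polynomially on the parameters, which range over a Zariski dense subset of an affine space. By irreducibility, they all lie in one of these subspaces. Therefore~$D \ge 3r-4-q$, which proves the two lower bounds.

For the last claim, give~$P_j$ the central charge~$\Lambda^j \exp \big( \pi \sqrt{-1} \, (1 - \frac{j}{r+1}) \big)$ with~$\Lambda$ large, and perturb slightly to get a generic~$\tau$. The phase of a root is close to that of the largest vertex of its support. Hence~$Q_\tau$ has the form~$U_1 \cdots U_r$, and we can take~$Q = Q_\tau$. In type~$D_r$, the support of~\eqref{eq:family} consists of the letters with indices in~$\{1, 2, k-1, k\}$ in~$U_k$ for~$k \le r-2$, of those with indices in~$\{1, 2, r-2\}$ in~$U_{r-1}$, and of the last letter of~$U_r$. Its size is~$6$ for~$r = 4$, and~$1 + 2 + 3 + 4(r-5) + 3 + 1 = 4r-10$ for~$r \ge 5$. This matches the upper bound of Corollary~\ref{coro:subcomplex}.
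\end{proof}

\begin{example}
In type~$D_5$, the spherical object~$\Delta_4^{-2} \Delta_3^{-2} \Delta_2^{-2} \sigma_5 \sigma_4 \sigma_3 \sigma_2 P_1$ has multiplicities
\[
(4 \mid 5, 4 \mid 2, 3, 2 \mid 0, 1, 1, 1 \mid 0, \dots, 0, 1)
\]
on~$Q = U_1 \cdots U_5$. It has~$10$ distinct stable factors, whereas a $7$-sphere would allow at most~$8$.
\end{example}

\section{Further topics}
\label{sec:further}

We apply the cone~$\cM$ to the dynamics of~$\Br$ (Section~\ref{subsec:entropy}), and collect the questions left open (Section~\ref{subsec:questions}).

\subsection{Stretch factors}
\label{subsec:entropy}

Let~$\|X\|$ be the length of the module~$H(X)$. It is subadditive on triangles, so~$\|gX\| \le \|g\| \, \|X\|$ where~$\|g\| \eqdef \max_{s \in S} \|gP_s\|$. The \defn{stretch factor} of~$g \in \Br$ is
\[
\lambda(g) \eqdef \lim_{n \to \infty} \|g^n\|^{1/n}.
\]
Its logarithm is the mass growth of~$g$, which equals the categorical entropy~$h_0(g)$ of~\cite{DHKK} by~\cite{Ike}.

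\begin{theorem}\label{thm:entropy}
For any~$g \in \Br$, the number~$\lambda \eqdef \lambda(g)$ is an eigenvalue of a matrix of~$\mathrm{GL}_N(\Z)$, hence an algebraic unit of degree at most~$N$. Moreover, there are~$p \ge 1$ and a nonzero~$v \in \cM$ such that~$g^pv = \lambda^pv$ and~$\lambda^p$ has degree at most~$d(W)$.
\end{theorem}

An orbit of a PL map may visit the domains of linearity aperiodically. For cluster transformations, T.~Ishibashi and S.~Kano exclude this by assuming sign stability~\cite{IK}. Here, we show that the signs are automatically constant along limit orbits.

\begin{proof}
Fix a reduced word~$Q$ for~$\wo$ and identify~$\cL$ with~$\R_{\ge 0}^N$. Then~$\|X\|$ is a linear form with positive coefficients in~$\mu(X)$, which we also denote by~$\|\cdot\|$. Write the action of~$g$ as a fixed sequence of rotations, inverse rotations and moves from~$Q$ to~$Q$. Let~$u_j(x)$ be the imbalance at the $j$th braid move when the input is~$x$. It is a continuous and homogeneous function of~$x$, and is linear once the signs of~$u_1, \dots, u_{j-1}$ are fixed. Hence, for each sign vector~$\varepsilon$, the set~$K_\varepsilon \eqdef \{x \mid \varepsilon_j u_j(x) \ge 0 \text{ for all } j\}$ is a closed convex cone, on which~$g$ is given by a matrix~$A_\varepsilon \in \mathrm{GL}_N(\Z)$.

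Choose~$s \in S$ such that~$x_n \eqdef \mu(g^nP_s)$ satisfies~$\limsup \|x_n\|^{1/n} = \lambda$. If this sequence is periodic, then~$\lambda = 1$ and we take~$v = x_0$. Otherwise, the~$x_n$ are distinct lattice points, so~$\|x_n\| \to \infty$. Let~$\Omega \subseteq \cM$ be the compact set of accumulation points of~$x_n/\|x_n\|$.

\para{Limit orbits are linear}
For the input~$\mu(X)$, the weighted word at the $j$th braid move represents~$\mu(hX)$, for some~$h \in \Br$ independent of~$X$. Proposition~\ref{prop:moves}\,(2) and Lemma~\ref{lem:rigid} thus give
\[
u_j(x_{n+k}) \, u_j(x_{n+l}) \ge -\dim \Ext^*(g^kP_s, g^lP_s).
\]
The right-hand side does not depend on~$n$. Dividing by~$\|x_n\|^2$ and passing to the limit, we get~$u_j(g^ky) \, u_j(g^ly) \ge 0$ for all~$y \in \Omega$ and~$k, l \ge 0$. So the points~$g^ky$ all lie in one cone~$K_\varepsilon$, and~$g^ky = A_\varepsilon^ky$ for all~$k \ge 0$. The series~$\sum_k \|A_\varepsilon^ky\| z^k$ is rational with nonnegative coefficients. By Pringsheim's theorem, $\rho(y) \eqdef \limsup \|g^ky\|^{1/k}$ is an eigenvalue of~$A_\varepsilon$. In particular, $\rho$ takes finitely many values on~$\Omega$.

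\para{Some limit orbit grows at rate $\lambda$}
From~$\|x_{n+k}\| \le \|g^k\| \, \|x_n\|$, we get~$\rho \le \lambda$ on~$\Omega$. Suppose that~$\max_\Omega \rho < \nu < \lambda$ for some~$\nu$. Each~$y \in \Omega$ satisfies~$\|g^ky\| < \nu^k \|y\|$ for some~$k \ge 1$, and this is an open condition. By compactness, there is~$k_0$ such that every large~$n$ satisfies~$\|x_{n+k}\| < \nu^k \|x_n\|$ for some~$1 \le k \le k_0$. Hence~$\limsup \|x_n\|^{1/n} \le \nu$, a contradiction. Therefore~$\rho(y) = \lambda$ for some~$y \in \Omega$, which proves the first claim.

\para{The eigenvector}
Let~$A \eqdef A_\varepsilon$ be the matrix of this~$y$. By the Skolem--Mahler--Lech theorem, after replacing~$y$ by an iterate, there is~$p \ge 1$ such that all~$A^{pk}y$ have the same support~$I \in \PS(Q)$. The series~$f(z) \eqdef \sum_k A^{pk}y \, z^k$ satisfies~$(1 - zA^p) f(z) = y$, and has a pole at~$\lambda^{-p}$ by Pringsheim's theorem. As~$z$ increases to~$\lambda^{-p}$, any accumulation point~$v$ of~$f(z)/\|f(z)\|$ thus satisfies~$A^pv = \lambda^pv$. It lies in~$\R_{\ge 0}^I \subseteq \cM$. All~$A^kv$ lie in~$K_\varepsilon$ by convexity, so~$g^pv = A^pv$. Finally, $v$ belongs to the rational $A^p$-stable subspace~$\bigcap_{k \ge 0} A^{-pk} \R^I$, whose dimension is at most~$d(W)$.
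\end{proof}

\subsection{Open questions}
\label{subsec:questions}

In type~$A$, we have~$\Sigma_\tau = \PS(Q_\tau)$ by Example~\ref{exm:typeA} and~\cite{BDL25}. In type~$D_4$, Corollary~\ref{coro:subcomplex} and Theorem~\ref{thm:dimension} show that~$\Sigma_\tau$ is a $5$-dimensional subcomplex of the $5$-sphere~$\PS(Q_\tau)$. The last simply-laced case of the conjecture of~\cite{BDL25} is thus the case~$D_4$ of the following question.

\begin{question}
For which~$W$ and~$\tau$ is~$\Sigma_\tau = \PS(Q_\tau)$? Is the bound~$d(W)$ on the number of distinct stable factors attained in type~$E$?
\end{question}

Theorem~\ref{thm:sphere} covers all finite types, while we constructed the action only in simply-laced types.

\begin{question}
Does Theorem~\ref{thm:embedding} extend to the spheres of types~$H_3$ and~$H_4$, for fusion-equivariant stability conditions?
\end{question}

Finally, the wigglyhedron of~\cite{BP} suggests a search for convex realizations.

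\begin{question}
For which reduced words~$Q$ for~$\wo$ is~$\PS(Q)$ the boundary complex of a polytope?
\end{question}

\end{document}
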